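\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\LWE}{\mathrm{LWE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{assumption}{Assumption}
\newtheorem*{convention}{Convention}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Segment Minimization and Its Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The segment minimization problem asks for a shortest representation of a nonnegative integer matrix as a positive integer combination of $0/1$ matrices whose ones are consecutive in each row. We give a deterministic polynomial time algorithm with approximation ratio $O(\log D/\log\log D)$, where $D$ is the largest jump within a row. For a single column with largest entry $h$, which is the minimum generating set problem, we obtain the ratio $O(\sqrt{\log h})$. The best ratios known before were $O(\log D)$ and $O(\log h)$.

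We then prove matching conditional lower bounds. The first ratio is optimal up to a constant factor if sparse noisy parities are hard to distinguish from random. The exponent $\frac12$ in the second is optimal if learning with errors is hard for subexponential moduli. Either assumption rules out a constant ratio. The first also implies that the minimum common integer partition of $m$ multisets cannot be approximated within $o(m)$.
\end{abstract}

\maketitle

\section{Introduction}

A {\em segment} is a matrix $uS$, where $u$ is a positive integer and $S$ is a $0/1$ matrix in which the ones of each row are consecutive. Every nonnegative integer matrix $A$ is a sum of segments, and we write $\seg(A)$ for the least number of summands. This invariant comes from radiation therapy. There $A$ is a prescribed dose, $S$ is a position of the leaves of a collimator, $u$ is an exposure time and $\seg(A)$ is the number of times the machine has to be set up \cite{baatar}.

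A matrix with one column is just a list of numbers. In this case we are looking for the fewest positive integers whose subset sums include all the numbers on the list. This is the {\em minimum generating set} problem of Collins, Kempe, Saia and Young \cite{collins}. Representations of this kind have also been studied in number theory \cite{moulton}.

Computing $\seg(A)$ is NP-hard for a single column \cite{collins} and for a single row \cite{baatar}. Bansal, Coppersmith and Schieber \cite{bansal} showed that the single row problem is APX-hard and can be approximated within $\frac{24}{13}$. For general matrices, Luan, Saia and Young \cite{luan} obtained the ratios $O(\log h)$ and $O(\log D)$ in 2007, where $h$ is the largest entry and $D\leq h$ is the largest jump within a row. Biedl, Durocher, Hoos, Luan, Saia and Young \cite{biedl} improved the constants and proved limitations of the method, which treats each digit of $A$ separately. To our knowledge, the order of these ratios has not been improved since, even for one column, and no lower bound beyond APX-hardness has been found. This leaves the following problem.

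\begin{problem}
How well can $\seg(A)$ be approximated in polynomial time? In particular, is a constant ratio possible?
\end{problem}

In this paper we answer both questions, under standard cryptographic assumptions. The algorithms are unconditional. They have ratio $O(\sqrt{\log h})$ for one column (Theorem \ref{column}) and $O(\log D/\log\log D)$ for all matrices (Theorem \ref{general}). We show that the exponent $\frac12$ cannot be lowered, assuming the hardness of learning with errors (Theorem \ref{columnhard}), and that the second ratio is optimal up to a constant factor, assuming the hardness of sparse learning parity with noise (Theorem \ref{generalhard}).

The last construction also applies to the minimum common integer partition of $m$ multisets \cite{chen}. Here the known ratios are all linear in $m$, with the constant lowered by Woodruff \cite{woodruff} and then to about $0.6$ by Lin and Tong \cite{lin}. Under the same assumption, linear growth is unavoidable (Corollary \ref{partition}).

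\section{Preliminaries and Earlier Results}

This section collects the notation, a few elementary estimates, and the one algorithm and two assumptions that we take from the literature. Logarithms have base $2$, inputs are written in binary and input matrices are nonzero.

\subsection{Segments and Variation}

By a {\em row} we mean a sequence $a=(a_1,\ldots,a_n)$ of nonnegative integers, always extended by $a_0=a_{n+1}=0$. Its {\em jumps} are the numbers $a_i-a_{i-1}$ for $1\leq i\leq n+1$. The {\em variation} $V(a)$ is the sum of the positive jumps. It is also the sum of the absolute values of the negative jumps. A {\em run} of $a$ is a maximal interval on which $a$ is constant and nonzero. For a matrix, $h$ denotes the largest entry and $D$ the largest absolute value of a jump in any row.

\begin{definition}
A multiset $T$ of positive integers, called {\em weights}, {\em serves} a row $a$ if $a=\sum_{u\in T}u\one_{I_u}$ for some intervals $I_u$, which may be empty. We say that $T$ {\em generates} a set $S$ of positive integers if each element of $S$ is the sum of a submultiset of $T$. The least size of a multiset generating $S$ is denoted by $\gen(S)$.
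\end{definition}

Thus $\seg(A)$ is the least size of a multiset that serves all rows of $A$, and $\gen(S)$ is the value of $\seg$ on a column listing $S$.\footnote{In \cite{collins} the generators are distinct. This makes no difference, since two copies of $u$ can be replaced by $u$ and $2u$.} A {\em segmentation} of $A$ is a representation as a sum of segments. If each row has been written as a sum of weighted intervals, we obtain a segmentation by taking each weight as many times as it occurs in the row that uses it most.

\begin{lemma}\label{basic}
Suppose the weights $u_1,\ldots,u_k$ serve a row $a$ whose jumps are at most $D$ in absolute value. Then the following hold:
\begin{itemize}
\item The row $a$ has at most $2k$ runs, and $V(a)\leq kD$.
\item If $a^{<X}$ is obtained from $a$ by deleting all entries that are at least $X$, then
\[
V(a^{<X})\leq\sum_{t:\,u_t<X}u_t.
\]
\end{itemize}
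\end{lemma}

\begin{proof}
A nonzero jump can only occur at an end of one of the $k$ intervals. So there are at most $2k$ nonzero jumps, and their absolute values sum to $2V(a)$. This gives the first claim. For the second, an interval of weight at least $X$ is deleted entirely. Every other interval remains an interval after the deletion, and contributes at most its weight to the variation.
\end{proof}

Counting jumps is the lower bound used in \cite{luan,biedl}. By itself it cannot prove a ratio $o(\log D)$, since the matrix with rows $(v,0,v,0,\ldots,v)$, $1\leq v\leq D$, needs $\Omega(\log D)$ times more segments than any row has runs. This is shown in \cite{biedl} by an estimate like our second claim.

\subsection{Small Solutions of a Linear Equation}

We use Babai's algorithm, which rests on the lattice reduction of \cite{lll}.

\begin{theorem}[\cite{babai}]\label{babai}
Given a basis of a lattice $\Lambda\subseteq\ZZ^d$ and a point $x\in\ZZ^d$, one can find in deterministic polynomial time a point $z\in\Lambda$ with $\|x-z\|_2\leq2^{d/2}\min_{z'\in\Lambda}\|x-z'\|_2$.
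\end{theorem}

\begin{corollary}\label{small}
If an equation $\sum_{j=1}^dc_jw_j=s$ with integer data has a solution $c\in\ZZ^d$ with $\|c\|_\infty\leq R$, then an integer solution with $\|c\|_\infty\leq2^dR$ can be found in deterministic polynomial time.
\end{corollary}

\begin{proof}
Compute one integer solution $x$ and a basis of the lattice $\Lambda$ of integer solutions of the homogeneous equation. Take $c=x-z$ with $z$ as in Theorem \ref{babai}. Then $\|c\|_2\leq2^{d/2}\sqrt d\,R\leq2^dR$.
\end{proof}

\subsection{Hardness Assumptions}

The {\em advantage} of an algorithm in distinguishing two distributions is the absolute difference of the probabilities with which it accepts them. Our first assumption concerns Regev's learning with errors problem \cite{regev}, and has a parameter $0<\delta<1$.

\begin{assumption}[$\LWE_\delta$]
Let $q=2^{\lceil N^\delta\rceil}$. Let $B\in\ZZ_q^{N\times N}$ and $u\in\ZZ_q^N$ be uniform. Let the coordinates of $x,e\in\ZZ^N$ be independent centered normal variables of standard deviation $N$, rounded to integers. Then every randomized polynomial time algorithm has advantage $N^{-\omega(1)}$ in distinguishing $(B,Bx+e\bmod q)$ from $(B,u)$.
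\end{assumption}

This is the usual normal form of the problem \cite{acps}. It follows from the worst case hardness, for quantum algorithms, of approximating the length of a shortest vector in an $N$-dimensional lattice within $2^{N^\delta}N^{O(1)}$; see \cite{regev,prs}. The second assumption concerns the sparse version of learning parity with noise.

\begin{assumption}[Sparse LPN]
There are constants $t\geq3$ and $0<\delta<1$ with the following property. Let $M=\lceil N^{1+\delta}\rceil$, and let $B\in\{0,1\}^{M\times N}$ have independent rows, each uniform among the vectors with exactly $t$ ones. Let $x\in\{0,1\}^N$ and $u\in\{0,1\}^M$ be uniform. Let the coordinates of $e\in\{0,1\}^M$ be independently equal to $1$ with probability $N^{-\delta}$. Then every randomized polynomial time algorithm has advantage $O(N^{-\delta})$ in distinguishing $(B,Bx+e\bmod2)$ from $(B,u)$.
\end{assumption}

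Assumptions of this type go back to Alekhnovich \cite{alekhnovich}; see \cite{abw,dao} for versions with polynomially many equations. One cannot ask for negligible advantage here, because $B$ has two equal rows with inverse polynomial probability.

\section{Computing Short Segmentations}

We begin with one column, where lattice reduction gives a solution whose size is bounded in terms of the optimum alone. This also handles all matrices whose optimum is small compared to $\log D$. The remaining matrices are handled by sweeping. All algorithms in this section are deterministic.

\subsection{A Single Column}

Suppose $\gen(S)\leq k$. Recovering $k$ generators from random subset sums is the hidden subset sum problem, which Nguyen and Stern \cite{nguyen} attacked by lattice methods. We need a guarantee for every input, but we are free to return different generators. We first allow them to be used with large coefficients of either sign. The proof is an algorithmic form of the familiar choice of a maximal dissociated subset.

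\begin{lemma}\label{signed}
Given $S$, one can compute in polynomial time a positive integer $k\leq\gen(S)$, positive integers $g_1,\ldots,g_d$ with $d\leq2k$, and for each $s\in S$ a representation
\begin{equation}\label{rep}
s=\sum_{j=1}^dc_{sj}g_j,\qquad c_{sj}\in\ZZ,\qquad|c_{sj}|\leq C,\qquad c_{sj}=0\text{ whenever }g_j>s,
\end{equation}
with $C=2^{8k}$.
\end{lemma}

\begin{proof}
For a given $k$, put $R=2k$ and $Q=\lcm(1,\ldots,R)$. Then $Q\leq4^R$ by \cite{hanson}. Call $W\subseteq S$ {\em independent} if its elements satisfy no nontrivial linear relation with integer coefficients in $[-R,R]$.

If $\gen(S)\leq k$, an independent set has fewer than $2k$ elements. Indeed, for independent $w_1,\ldots,w_{2k}$, the $(R+1)^{2k}$ sums $\sum_je_jw_j$ with $e_j\in\{0,\ldots,R\}$ are distinct. Each is a combination of the $k$ generators with coefficients in $\{0,\ldots,R^2\}$. But there are only $(R^2+1)^k<(R+1)^{2k}$ such combinations.

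Start with $W=\emptyset$ and go through $S$ in increasing order. At the element $s$, run the algorithm of Corollary \ref{small} to look for an integer solution of
\begin{equation}\label{multiple}
Qs=\sum_{w\in W}c_ww,\qquad|c_w|\leq2^{2k}QR.
\end{equation}
If one is found, record it. Otherwise add $s$ to $W$ and record the solution $Qs=Q\cdot s$. Abort if $|W|$ reaches $2k$.

The set $W$ stays independent. To see this, suppose there is a nontrivial relation $es=\sum_we_ww$ with coefficients in $[-R,R]$. Then $e\neq0$, since $W$ is independent. Multiplying by the integer $Q/e$ gives a solution of \eqref{multiple} with $|c_w|\leq QR$. So the search succeeds and $s$ is not added.

Consequently the procedure does not abort for $k=\gen(S)$. We try $k=1,2,\ldots$ and keep the first value for which it does not abort. Since $\gen(S)\leq\log h+1$, this takes polynomial time.

Finally, write $w=Qg_w+\rho_w$ with $0\leq\rho_w<Q$. Dividing \eqref{multiple} by $Q$ gives
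\[
s=\sum_wc_wg_w+c_0\cdot1,\qquad c_0=\frac1Q\sum_wc_w\rho_w.
\]
Here $c_0$ is an integer, because the other terms are. All coefficients are at most $2^{2k}QR^2\leq2^{8k}$ in absolute value, and only elements $w\leq s$ occur. The number $1$ and the nonzero $g_w$ are the required integers.
\end{proof}

The signs in \eqref{rep} are a real obstacle, since a generator cannot be subtracted. We remove them by a division with remainder adapted to the size of $s$. The point is that the same remainders can be used for almost all sizes.

\begin{lemma}\label{positive}
Given positive integers $g_1,\ldots,g_d,C$ and representations \eqref{rep} of all $s\in S$, one can compute in polynomial time a multiset of size $O(d\log(2dC))$ generating $S$, together with a submultiset summing to each $s$.
\end{lemma}

\begin{proof}
Let $L=4dC$, and say that a positive integer has {\em level} $i$ if it lies in $[L^i,L^{i+1})$. Let $\lambda_j$ be the level of $g_j$. If $g_j$ is the largest generator occurring in the representation of $s$, then $g_j\leq s\leq dCg_j$. Hence $s$ has level $\lambda_j$ or $\lambda_j+1$, and at most $2d$ levels meet $S$.

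Fix such a level $i\geq1$. Put $\alpha_i=L^{i-1}$ and $J_i=\{j\mid\lambda_j\leq i\}$, and define residues in $[0,\alpha_i)$ by
\[
\rho_{ij}=g_j\bmod\alpha_i\quad(j\in J_i),\qquad\sigma_i=\Big(-C\sum_{j\in J_i}\rho_{ij}\Big)\bmod\alpha_i.
\]
Let $s\in S$ have level $i$. Then $c_{sj}=0$ for $j\notin J_i$, so the number
\[
s-\sigma_i-\sum_{j\in J_i}(c_{sj}+C)\rho_{ij}
\]
is divisible by $\alpha_i$. It is at least $(L-1-2dC)\alpha_i\geq0$ and less than $L^2\alpha_i$. Thus $s$ is a combination of $\alpha_i$, $\sigma_i$ and the $\rho_{ij}$ with integer coefficients in $[0,L^2)$. An element of level $0$ is such a combination of the single number $1$.

Let $E$ be the set consisting of $1$ and all nonzero numbers $\alpha_i,\sigma_i,\rho_{ij}$ obtained in this way. For $i\geq\lambda_j+2$ we have $\rho_{ij}=g_j$. So for each $j$ the residue $\rho_{ij}$ takes at most three values, and $|E|\leq1+4d+3d$. By binary expansion of the coefficients, the multiset of all $2^\nu e$ with $e\in E$ and $1\leq2^\nu<L^2$ generates $S$. Its size is at most $(7d+1)\lceil2\log L\rceil$.
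\end{proof}

\begin{theorem}\label{column}
Given a set $S$ of positive integers with largest element $h\geq2$, one can compute in polynomial time a generating multiset of size $O(\gen(S)^2)$, together with a submultiset summing to each element of $S$. Consequently, the minimum generating set problem can be approximated within $O(\sqrt{\log h})$.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{signed} and \ref{positive}. The $\lfloor\log h\rfloor+1$ powers of two up to $h$ also generate $S$. The smaller of the two sizes is at most their geometric mean, which is $O(\gen(S)\sqrt{\log h})$.
\end{proof}

\begin{corollary}\label{cubic}
For any matrix $A$, a segmentation of size $O(\seg(A)^3)$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $k=\seg(A)$. The optimal weights generate the set of nonzero entries of $A$, so Theorem \ref{column} gives a multiset $T$ of size $O(k^2)$ that also generates it. Represent each run of each row by a submultiset of $T$. By Lemma \ref{basic}, no row uses more than $2k$ copies of $T$.
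\end{proof}

\subsection{Sweeping and Balancing}

To gain a factor $\log\log D$ we work in a base $\beta$ which is a small power of $\log D$, as one does for addition chains \cite{yao}. Ordinary digits are of no use for this. By the example after Lemma \ref{basic}, one digit in base $\beta$ can cost as much as $\Omega(\log\beta)$ binary digits. We therefore build each digit from two rows that are cheap for different reasons: one has small variation, and the other has nonzero entries of comparable size.

For the first kind, we write a row as the difference of its accumulated ascent and descent and slice the region between the two graphs horizontally. With slices of height one this is the sweep of Bortfeld, Kahler, Waldron and Boyer \cite{bortfeld}. Govc \cite{govc} describes sweeping through this Jordan decomposition in the setting of unimodal summands. We need a rounded version which leaves a prescribed reserve.

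\begin{definition}
Let $a$ be a row and $U$ a positive integer. A row $r$ is a {\em $U$-remainder} of $a$ if it is constant on each run of $a$ and
\[
\min\{a_i,4U\}\leq r_i\leq\min\{a_i,6U\}\qquad\text{for all }i.
\]
\end{definition}

\begin{lemma}\label{sweep}
For every row $y$ and positive integer $U$ there is a row $c$, which is a sum of at most $V(y)/U$ indicator functions of intervals, such that $y-Uc$ is a $U$-remainder of $y$.
\end{lemma}

\begin{proof}
Let $g_i^+$ and $g_i^-$ be the total ascent and descent of $y$ between positions $0$ and $i$, so that $y=g^+-g^-$. The sequences
\[
G_i=\lfloor g_i^+/U\rfloor\qquad\text{and}\qquad H_i=\lceil g_i^-/U\rceil+4
\]
are nondecreasing. Hence $I_\nu=\{i\mid H_i<\nu\leq G_i\}$ is an interval for each integer $\nu$, and it is empty unless $1\leq\nu\leq V(y)/U$. Let $c=\sum_\nu\one_{I_\nu}=\max\{0,G-H\}$. This row is constant on each run of $y$. Moreover,
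\[
y_i/U-6<G_i-H_i\leq y_i/U-4.
\]
If $c_i>0$, this gives $4U\leq y_i-Uc_i<6U$. If $c_i=0$, it gives $y_i<6U$. In both cases the required inequalities hold.
\end{proof}

\begin{remark}
It matters that $g^+$ and $g^-$ are rounded separately. If $y$ alternates between $U-1$ and $U$, then $\lfloor y/U\rfloor$ changes at every position, although the interior jumps of $y/U$ only have size $1/U$.
\end{remark}

For the second kind, we split each entry in two and rotate through the possible splittings, so that no weight is used too often.

\begin{lemma}\label{balance}
For positive integers $p$ and $\gamma$ there is a multiset of size at most $24p+288\gamma^2$ which serves every row with at most $p$ runs and with entries in $\{0\}\cup[\gamma,12\gamma]$.
\end{lemma}

\begin{proof}
Suppose the row has $p_v$ runs of value $v$. On the $j$-th of them use the weights $\alpha=j\bmod\gamma$ and $v-\alpha$, omitting $\alpha$ if it is zero. All weights used lie in $\{1,\ldots,12\gamma\}$. Each occurs at most $2\lceil p_v/\gamma\rceil$ times for a given $v$, and hence at most $2p/\gamma+24\gamma$ times in the row. So it suffices to take $\lfloor2p/\gamma+24\gamma\rfloor$ copies of each of $1,\ldots,12\gamma$.
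\end{proof}

\subsection{General Matrices}

We now remove one digit at a time, starting from the top.

\begin{proposition}\label{digits}
Let $k=\seg(A)$, let $\beta\geq8$ be an even integer and let $\ell=\lceil\log D/\log\beta\rceil$. In time polynomial in $\beta$ and the size of $A$, one can compute a segmentation of size at most
\[
(24\beta+13)k+(48k+72\beta^2)\ell.
\]
\end{proposition}

\begin{proof}
Let $u_1,\ldots,u_k$ be the weights of an optimal segmentation. They are only used in the analysis. From each row $a$ of $A$ we subtract weighted intervals so as to leave a $\beta^j$-remainder of $a$, for $j=\ell,\ell-1,\ldots,0$ in turn.

To begin, apply Lemma \ref{sweep} to $a$ with $U=\beta^\ell$. Since $V(a)\leq kD\leq k\beta^\ell$, this uses at most $k$ copies of the weight $\beta^\ell$. Now let $U=\beta^j$ with $0\leq j<\ell$, and suppose that $r$ is a $\beta U$-remainder of $a$. We pass to a $U$-remainder in three steps.

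\smallskip
{\bf Step 1: choosing a threshold.} Let $P$ be the set of positions $i\in\{0,\ldots,n+1\}$ with $a_i<4\beta U$. We have $r_i=a_i$ for $i\in P$ and $4\beta U\leq r_i\leq6\beta U$ for $i\notin P$. By Lemma \ref{basic}, the total ascent and the total descent of $a$ along $P$ are at most
\[
W_j=\sum_{t:\,u_t<4\beta^{j+1}}u_t.
\]
For an integer $\tau$, let $N(\tau)$ be the number of pairs $i<i'$ of consecutive elements of $P$ with $a_i\geq\tau>a_{i'}$. Then $\sum_\tau N(\tau)\leq W_j$. Choose $\tau\in(\beta U,2\beta U]$ minimizing $N(\tau)$, so that
\[
N(\tau)\leq\frac{W_j}{\beta U}.
\]
To find $\tau$, it suffices to try $2\beta U$ and the entries of $a$ in this range.

\smallskip
{\bf Step 2: the part of small variation.} Define a row $y$ from left to right by
\[
y_i=\begin{cases}
a_i;&a_i<\tau,\\
0;&a_i\geq\tau\text{ and }i\in P,\\
y_{i-1};&i\notin P.
\end{cases}
\]
This row is constant on each run of $a$, and its entries are less than $2\beta U$. It can only increase at a position $i'\in P$ with $a_{i'}<\tau$. Let $i$ be the preceding element of $P$. If $a_i<\tau$, the increase equals $a_{i'}-a_i$. Otherwise the pair is counted by $N(\tau)$. Therefore
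\[
V(y)\leq W_j+2\beta U\,N(\tau)\leq3W_j.
\]
Let $c$ be the row given by Lemma \ref{sweep} for $y$ and $U$. Then $0\leq Uc\leq y$, the row $c$ is constant on each run of $a$, and $Uc$ is served by at most $3W_j/U$ copies of $U$.

\smallskip
{\bf Step 3: the part with comparable entries.} At every position with $a_i\geq\tau$ we have
\[
\beta U\leq r_i-Uc_i\leq6\beta U.
\]
Indeed, if $i\in P$, then $c_i=0$ and $r_i=a_i\geq\tau$. If $i\notin P$, then $r_i\geq4\beta U$ and $Uc_i<2\beta U$. Define
\[
d_i=\begin{cases}0;&a_i<\tau,\\
\lfloor(r_i-Uc_i)/U\rfloor-4;&a_i\geq\tau,
\end{cases}
\qquad\text{and}\qquad r'=r-Uc-Ud.
\]
The nonzero entries of $d$ lie in $[\beta-4,6\beta]\subseteq[\beta/2,6\beta]$. The row $d$ is constant on each run of $a$ and vanishes where $a$ does, so it has at most $2k$ runs. By Lemma \ref{balance} with $\gamma=\beta/2$, the row $Ud$ is served by a multiset of size at most $48k+72\beta^2$ which does not depend on $a$.

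We claim that $r'$ is a $U$-remainder of $a$. It is constant on each run of $a$. If $a_i<\tau$, then $r_i=a_i=y_i$ and $r_i'=y_i-Uc_i$, so the required inequalities come from Lemma \ref{sweep}. If $a_i\geq\tau$, then $4U\leq r_i'<5U$ and $a_i>8U$, so they hold as well.

\smallskip
At the end we are left with a $1$-remainder. It has at most $2k$ runs and entries at most $6$, so $12k$ copies of the weight $1$ serve it. It remains to add up the costs of Step 2. Exchanging the order of summation gives a geometric series for each optimal weight:
\[
\sum_{j=0}^{\ell-1}\frac{3W_j}{\beta^j}\leq3\sum_{t=1}^k\ \sum_{j:\,u_t/\beta^j<4\beta}\frac{u_t}{\beta^j}\leq3k\cdot8\beta.
\]
All our bounds on the multiplicities of weights are the same for every row. Their sum is the stated bound. Each application of Lemma \ref{sweep} produces $O(\beta n)$ intervals, so the running time is polynomial.
\end{proof}

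The term $\beta^2\ell$ is too large when $k$ is small, and this is exactly when Corollary \ref{cubic} is effective.

\begin{theorem}\label{general}
The segment minimization problem can be approximated in deterministic polynomial time within $O(\log D/\log\log D)$ for $D\geq4$, and within a constant for $D<4$.
\end{theorem}

\begin{proof}
Let $b=\max\{2,\log D\}$ and $\beta=8\lceil b^{1/5}\rceil$. Return the better of the segmentations from Corollary \ref{cubic} and Proposition \ref{digits}. Let $k=\seg(A)$. If $k\leq b^{2/5}$, the first has size $O(kb^{4/5})$. If $k>b^{2/5}$, then $\beta^2=O(k)$ and $\ell=O(b/\log b)$, so the second has size $O(kb/\log b)$.
\end{proof}

\section{Hardness of Approximation}

Both lower bounds follow the pattern known from circuit minimization \cite{razborov,kabanets}. Random instances have large optimum by counting. So it is enough to construct instances with small optimum that cannot be told apart from random ones.

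\begin{convention}
In this section, an algorithm {\em approximates} a quantity within $\rho$ if it runs in randomized polynomial time and, with probability at least $\frac23$, returns a number between the true value and $\rho$ times the true value. It need not return a solution. By taking the median of repeated runs, we may assume that it fails with probability $o(1)$ as $N\to\infty$.
\end{convention}

\begin{lemma}\label{count}
The number of $m\times n$ matrices $A$ with entries in $\{0,\ldots,2^w-1\}$ and $\seg(A)\leq K$ is at most
\[
2^{K(w+2m\log(n+1))}.
\]
\end{lemma}

\begin{proof}
Allowing the weight $0$, we may assume that there are exactly $\lfloor K\rfloor$ segments. Each is determined by a weight less than $2^w$ and by one of at most $(n+1)^2$ intervals in each row.
\end{proof}

\subsection{A Single Column}

We read a vector modulo $q$ as the digits of one integer. This correspondence between learning with errors and subset sums appears in the work of Lyubashevsky, Palacio and Segev \cite{lps}. The pseudorandomness of subset sums was first studied by Impagliazzo and Naor \cite{impagliazzo}.

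\begin{theorem}\label{columnhard}
Assume $\LWE_\delta$, and let $0\leq\kappa<\frac{\delta}{1+\delta}$. Then $\gen(S)$ cannot be approximated within $O((\log h)^\kappa)$. In particular, if $\LWE_\delta$ holds for all $\delta<1$, then $\gen(S)$ cannot be approximated within $(\log h)^{1/2-\epsilon}$ for any $0<\epsilon<\frac12$.
\end{theorem}

\begin{proof}
Let $b=N\log q=\Theta(N^{1+\delta})$. Identify $\ZZ_q$ with $\{0,\ldots,q-1\}$. The map
\[
y\mapsto\langle y\rangle=\sum_{j=1}^Ny_jq^{j-1}
\]
is a bijection from $\ZZ_q^N$ to $\{0,\ldots,2^b-1\}$. Given $B\in\ZZ_q^{N\times N}$ with columns $B_1,\ldots,B_N$, consider the $2N+1$ nonnegative integers
\begin{equation}\label{list}
\langle B_1\rangle,\ldots,\langle B_N\rangle,\ 1,q,\ldots,q^N.
\end{equation}
Let $C=4N^3$, and let $Z$ be $C$ times their sum. To vectors $y^{(1)},\ldots,y^{(b)}\in\ZZ_q^N$ we associate the set
\[
S=\{Z+\langle y^{(i)}\rangle\mid1\leq i\leq b\}.
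\]
It can be computed in polynomial time, and its elements are less than $2^{2b}$ for large $N$.

{\bf Case 1:} the $y^{(i)}$ are independent and uniform. For fixed $B$, the column with entries $Z+\langle y^{(i)}\rangle$ is uniform among $2^{b^2}$ columns. By Lemma \ref{count} with $m=b$, $n=1$ and $w=2b$, at most $2^{b^2/2}$ of them have optimum at most $b/8$. So $\gen(S)>b/8$ with probability $1-o(1)$.

{\bf Case 2:} each $y^{(i)}$ has the form $y=Bx+e\bmod q$, with $x$ and $e$ drawn afresh as in $\LWE_\delta$. With probability $1-o(1)$, all coordinates of all these $x$ and $e$ are at most $N^2$ in absolute value. Then $y=Bx+e-qc$ for an integer vector $c$ with $\|c\|_\infty\leq N^3+N^2+1\leq3N^3$, and
\[
\langle y\rangle=\sum_{j=1}^Nx_j\langle B_j\rangle+\sum_{j=1}^Ne_jq^{j-1}-\sum_{j=1}^Nc_jq^j.
\]
This is a combination of the numbers \eqref{list} with integer coefficients in $[-C,C]$. Adding $Z$ moves all coefficients into $[0,2C]$. By expanding them in binary, we get
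\[
\gen(S)\leq(2N+1)\lceil\log(2C+1)\rceil=O(N\log N).
\]

In Case 2, an approximation within $O((\log h)^\kappa)$ returns a number of order at most $b^\kappa N\log N$. This is $o(b)$, because $(1+\delta)\kappa<\delta$. Comparing the output with $b/8$ therefore distinguishes the two cases with advantage $1-o(1)$.

Now suppose we are given a single pair $(B,y)$. Choose $i\in\{1,\ldots,b\}$ uniformly and put $y^{(i)}=y$. Generate the earlier vectors as in Case 1 and the later ones as in Case 2, and apply the test. The differences of the acceptance probabilities telescope over $i$, so the advantage is $(1-o(1))/b$. This contradicts $\LWE_\delta$.
\end{proof}

\begin{remark}
The same two cases show that no polynomial time algorithm always finds a generating multiset of size $O(\gen(S)^\theta)$ with $\theta<1+\delta$. So the exponent $2$ in Theorem \ref{column} is also optimal, if $\LWE_\delta$ holds for all $\delta<1$.
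\end{remark}

\subsection{General Matrices}

For the rest of the proofs we assume Sparse LPN and keep its notation $t,\delta,M,B$. Put $b=\lfloor N^{\delta/3}\rfloor$. Segments add as integers, so our first task is to replace parities by sums of long integers.

Take independent copies $x^{(i)},e^{(i)}$, $0\leq i<b$, of the vectors in the assumption, and put
\[
X=\sum_{i=0}^{b-1}2^ix^{(i)}\qquad\text{and}\qquad E=\sum_{i=0}^{b-1}2^ie^{(i)}.
\]
We call the distribution of $BX+E\bmod2^b$ the {\em planted} distribution on $\ZZ_{2^b}^M$.

\begin{lemma}\label{lift}
Every randomized polynomial time algorithm has advantage $o(1)$ in distinguishing the planted distribution from the uniform one.
\end{lemma}

\begin{proof}
Let $z^{(i)}=Bx^{(i)}+e^{(i)}$, computed over $\ZZ$, and let $u\in\ZZ_{2^b}^M$ be uniform and independent of everything else. For $0\leq j\leq b$, let $\mathcal H_j$ be the distribution of
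\[
\sum_{i<j}2^iz^{(i)}+2^ju\pmod{2^b}.
\]
Then $\mathcal H_0$ is uniform and $\mathcal H_b$ is planted. Given $(B,y)$ with $y\in\{0,1\}^M$, choose $j\in\{0,\ldots,b-1\}$ uniformly. Sample $u$ and the $z^{(i)}$ with $i<j$, and form
\[
\sum_{i<j}2^iz^{(i)}+2^j(y+2u)\pmod{2^b}.
\]
If $y$ is uniform, so is $y+2u$, and the result has distribution $\mathcal H_j$. If $y=z^{(j)}\bmod2$, then $y+2u=z^{(j)}+2u'$, where $u'=u-(z^{(j)}-y)/2$ is again uniform and independent of the $z^{(i)}$. In this case the result has distribution $\mathcal H_{j+1}$. Thus an advantage $\eta$ between $\mathcal H_0$ and $\mathcal H_b$ gives an advantage $\eta/b$ against Sparse LPN. It follows that $\eta=O(bN^{-\delta})=o(1)$.
\end{proof}

Let $1\leq m\leq b$ and $n=N\lceil\log N\rceil$, so that $mn\leq M$ for large $N$. Given $y\in\{0,\ldots,2^b-1\}^M$, arrange its first $mn$ coordinates in an array $(y_{ri})$ with $m$ rows and put $Y_{ri}=t2^b+y_{ri}$. Let $A(y)$ be the $m\times2n$ matrix whose $r$-th row is
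\[
(Y_{r1},0,Y_{r2},0,\ldots,Y_{rn},0).
\]
A multiset serves this row precisely when it has disjoint submultisets with sums $Y_{r1},\ldots,Y_{rn}$.

\begin{proposition}\label{gap}
Each of the following holds with probability $1-o(1)$:
\begin{itemize}
\item If $y$ is planted, all rows of $A(y)$ are served by one multiset of at most $8tn$ weights, each less than $(t+1)2^b$.
\item If $y$ is uniform, then
\[
\seg(A(y))>\frac{mnb}{4(b+m\log(2n+1))}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $y$ be planted. Each entry $Y_{ri}$ corresponds to a row of $B$, and we say that it {\em involves} the $t$ indices at which that row has a one. Call the entry {\em clean} if the corresponding coordinate of $E$ is zero. A clean entry involving $v_1,\ldots,v_t$ satisfies
\[
Y_{ri}=X_{v_1}+\ldots+X_{v_t}+(t-c)2^b
\]
for some $c\in\{0,\ldots,t-1\}$.

The expected number of entries that are not clean is at most $mnbN^{-\delta}\leq nN^{-\delta/3}$. So with probability $1-o(1)$ there are at most $n$ of them in the whole matrix. For fixed $r$ and $v$, the number of entries in row $r$ involving $v$ is binomial with mean $\mu=tn/N\geq3\log N$. By the Chernoff bound, it exceeds $6\mu$ with probability at most $2^{-6\mu}\leq N^{-18}$. With probability $1-o(1)$ this happens for none of the $mN\leq N^2$ pairs $(r,v)$.

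Take $6\mu$ copies of each nonzero $X_v$, take $tn$ copies of $2^b$, and take one copy of each entry that is not clean. This multiset serves every row, and its size is at most $6tn+tn+n\leq8tn$.

If $y$ is uniform, then $A(y)$ is uniform among $2^{mnb}$ matrices, whose entries are less than $2^{2b}$ for large $N$. By Lemma \ref{count}, at most $2^{mnb/2}$ of them violate the stated inequality.
\end{proof}

\begin{theorem}\label{generalhard}
Assuming Sparse LPN, there is a constant $c>0$ such that $\seg(A)$ cannot be approximated within $c\log D/\log\log D$ on all matrices with sufficiently large $D$. The same holds with $h$ in place of $D$.
\end{theorem}

\begin{proof}
Take $m=b$. The matrix $A(y)$ has $D=h$ and $\log D=b+O(1)$. The ratio of the two bounds in Proposition \ref{gap} is
\[
\frac{b}{32t(1+\log(2n+1))}.
\]
Since $\log(2n+1)=O(\log N)=O(\log b)$, this exceeds $c\log D/\log\log D$ for some $c=c(t,\delta)>0$ and all large $N$. An approximation within the latter factor would distinguish planted from uniform vectors with advantage $1-o(1)$, contrary to Lemma \ref{lift}.
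\end{proof}

\subsection{Common Partitions and Sparse Couplings}

Let $S_1,\ldots,S_m$ be multisets of positive integers with the same sum. A {\em common partition} is a multiset of positive integers which, for every $r$, can be divided into groups whose sums are the elements of $S_r$. A {\em coupling} of $m$ finitely supported probability distributions is a joint distribution with these marginals. In both cases the usual greedy construction has at most $m$ times as many parts, or atoms, as the optimum. We show that this is best possible up to a constant.

\begin{corollary}\label{partition}
Assuming Sparse LPN, there is a constant $c>0$ such that for every fixed $m\geq1/c$, neither of the following can be approximated within $cm$:
\begin{itemize}
\item the least size of a common partition of $m$ multisets,
\item the least support size of a coupling of $m$ distributions with rational probabilities.
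\end{itemize}
\end{corollary}

\begin{proof}
Let $\Sigma=9tn(t+1)2^b$, and let $S_r$ consist of $Y_{r1},\ldots,Y_{rn}$ and $\Sigma-\sum_iY_{ri}$. Dividing by $\Sigma$ gives $m$ distributions on $n+1$ points each.

If $y$ is planted, take the multiset from Proposition \ref{gap} and add one weight to bring its sum to $\Sigma$. This is a common partition of size at most $9tn$, in which the weights not used by row $r$ form the last element of $S_r$. It also defines a coupling with at most $9tn$ atoms.

Conversely, take a coupling with $K$ atoms, and multiply their masses by $\Sigma$. Round each of these numbers down, discard zeros and add $K$ copies of $1$. For each $r$, the atoms are divided into groups with sums in $S_r$. After rounding, each group falls short of its sum by an integer less than its size. So the new multiset serves every row of $A(y)$, and $\seg(A(y))\leq2K$.

If $y$ is uniform and $m$ is fixed, Proposition \ref{gap} gives $\seg(A(y))>mn/8$ with probability $1-o(1)$. Then every coupling, and hence every common partition, has size greater than $mn/16$. By Lemma \ref{lift} we may take $c=1/(144t)$.
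\end{proof}

\subsection{Discussion}

\subsubsection{Worst Case Assumptions}

Our lower bounds are not NP-hardness results. Theorem \ref{columnhard} can be based on a worst case lattice problem, but the sharper Theorem \ref{generalhard} uses an average case assumption.

\begin{question}
Is it NP-hard to approximate $\seg(A)$ within every constant?
\end{question}

\subsubsection{Small Entries}

The hard matrices have entries of superpolynomial size. For Theorem \ref{generalhard} this can be traded for a stronger assumption. An algorithm running in time polynomial in $h$ and the dimensions takes time $2^{O(N^{\delta/3})}$ on $A(y)$. So if Sparse LPN holds against time $2^{N^\delta}$, the same proof applies to matrices written in unary. We do not know whether the threshold for one column behaves in the same way.

\begin{question}
Can $\gen(S)$ be approximated within $(\log h)^{1/2-\epsilon}$, for some $\epsilon>0$, in time polynomial in $h$?
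\end{question}

\section{Conclusions}

Under the stated assumptions, the best polynomial time ratio for segment minimization is $\Theta(\log D/\log\log D)$, and the best exponent of $\log h$ for a single column is $\frac12$. Since a single row can be approximated within a constant, the three versions of the problem have three different orders of approximability. We have not tried to optimize the constants, and our algorithms are not meant to compete with those of \cite{luan,biedl} on the small entries that occur in clinical practice.

\end{document}
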